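\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Scp}{\mathcal{S}_p}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
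\DeclareMathOperator{\cork}{corank}

\title[Large Selmer rank via a single descent]
{Large Selmer rank in dihedral extensions via a single descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazur and Rubin on the growth of
Selmer ranks in dihedral extensions.

Let $E$ be an elliptic curve over a number field $k$, and let $p$ be an odd
prime. The theorem says that if the $p^\infty$-Selmer corank of $E$ over a
quadratic extension $K$ is odd, then (under a local hypothesis) the corank is
at least $[F:K]$ over each finite abelian $p$-extension $F$ of $K$ that is
dihedral over $k$. Our proof computes in two ways the order, modulo squares,
of the Selmer group of one explicit isogeny. It makes no distinction between
ordinary and supersingular primes.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an odd prime $p$, an elliptic curve $E$ over a number field $k$, and a
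quadratic extension $K$ of $k$. A finite abelian $p$-extension $F/K$ is called
\emph{dihedral over $k$} if $F/k$ is Galois and the generator $c$ of
$\Gal(K/k)$ inverts every element of $\Gal(F/K)$. Put
$$
\Scp(E/F):=\Hom(\Sel_{p^\infty}(E/F),\Qp/\Zp)\otimes\Qp,
$$
and for a character $\chi$ of $\Gal(F/K)$ let $d_\chi$ be the multiplicity of
$\chi$ in $\Scp(E/F)\otimes\bar\Q_p$. Inflation-restriction gives
$\Scp(E/L)\cong\Scp(E/F)^{\Gal(F/L)}$ for $K\subset L\subset F$. Hence $d_\chi$
can be computed over the field cut out by $\chi$, and for trivial $\chi$ it
equals
$$
r:=\cork_{\Zp}\Sel_{p^\infty}(E/K).
$$

Conjecturally, the parity of $d_\chi$ is given by the root number of the twist
of $E/K$ by $\chi$. So $d_\chi-r$ should be congruent modulo $2$ to a sum of
local terms. Mazur and Rubin \cite{MR} proved such a congruence.

\begin{introthm}
\label{thma}
Suppose $F/K$ is dihedral over $k$ and $\chi\ne1$. Let $L$ be the field cut out
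by $\chi$, and let $K\subset M\subset L$ with $[L:M]=p$. For each prime $v$ of
$K$ put
$$
\delta_v:=\dim_{\Fp}E(K_v)/\bigl(E(K_v)\cap N_{L/M}E(L\otimes_KK_v)\bigr).
$$
Then $d_\chi-r\equiv\sum_v\delta_v\pmod 2$.
\end{introthm}

They obtained their main result by evaluating the $\delta_v$. The following
statement contains that result (Theorems 7.1 and 7.2 of \cite{MR}, in which the
primes above $p$ are subject to further conditions).

\begin{introthm}
\label{thmb}
Let $F/K$ be a finite abelian $p$-extension, dihedral over $k$. Assume that $E$
has good reduction at every prime $v$ of $K$ that ramifies in $F/K$ and
satisfies $v=v^c$. Then $d_\chi\equiv r\pmod2$ for every character $\chi$ of
$\Gal(F/K)$. If $r$ is odd, then $\Scp(E/F)$ contains a copy of
$\Qp[\Gal(F/K)]$, and so
$$
\cork_{\Zp}\Sel_{p^\infty}(E/F)\ge[F:K].
$$
\end{introthm}

In \S\S\ref{count}--\ref{main} we prove Theorem \ref{thmb} directly from three
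classical facts, stated in \S\ref{count}: Cassels' theorem on square orders,
Tate's local duality, and the Greenberg--Wiles formula. Theorem \ref{thma} is
not needed for this. Appendix \ref{app} shows that it follows from the same
method.

The proof in \cite{MR} compares two self-dual Selmer structures on $E[p]$. One
of them comes from an abelian variety that in general has no polarization of
degree prime to $p$, and this calls for a skew-Hermitian version of Flach's
pairing. The $\delta_v$ are then computed by separate arguments at tame,
ordinary and supersingular primes. None of these steps is used here.

The closest earlier work is that of T.\ and V.\ Dokchitser (\cite{DD1}
Proposition 4.17, simplified in \cite{DD2}; see also \cite{D} \S2). For
$[F:K]=p$ they express the parity of $d_\chi-r$ through Tamagawa numbers.
Combined with a reduction to degree $p$ (see de La Rochefoucauld \cite{dLR}
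\S2.2), this already gives Theorem \ref{thmb} as stated, so what we offer is a
proof and not a new result. Their argument rests on a Selmer group version
(\cite{DD1} Theorem 4.3) of the Tate--Milne theorem on isogeny invariance of the
Birch--Swinnerton-Dyer quotient, and on the behavior of its terms under
restriction of scalars. Caputo \cite{Cap} has recently given a cohomological
treatment for Mordell--Weil ranks, which also starts from isogeny invariance and
assumes that the Shafarevich--Tate groups are finite.

From the Dokchitsers we take the idea of reading the parity from an isogeny
between products of restrictions of scalars. For isogenies of elliptic curves
that idea goes back to Cassels \cite{Ca2}, and our Theorem \ref{global} is a
special case of the isogeny formula in \cite{D} \S2. The simplification is that
a suitable choice of isogeny lets us bypass the Tate--Milne theorem. The global
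step becomes one application of the Greenberg--Wiles formula, and the local step
is an elementary index calculation. We need no functoriality of the
Cassels--Tate pairing, no periods or N\'eron models of restrictions of scalars,
no regulator constants, and no reduction to degree $p$.

\subsection*{Outline of the proof}
Let $L/K$ be cyclic of degree $p^n$ and dihedral over $k$, with
$\Gal(L/K)=\langle\sigma\rangle$. On $B=\Res^L_kE\times\Res^K_kE$ consider
$$
\phi(x,y)=(\sigma x-\sigma^{-1}x+y,\,-N_{L/K}x),\qquad \tau(x,y)=(cx,-cy).
$$
We count the Selmer group of $q\phi$, where $q$ is a large even power of $p$.
Because $q$ is large, this group sees the whole finite part of the
$p$-primary Shafarevich--Tate group, which has square order. So up to squares
and a torsion factor, its order is the determinant of $\phi$ on $\Scp(B/k)$. For
$n=1$ that determinant is $p^{r+d_\chi}$.

On the other hand, $\phi$ is skew-adjoint and anticommutes with $\tau$, so the
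two eigenspaces of $\tau$ on the kernel of $q\phi$ are Cartier dual. The
Greenberg--Wiles formula gives the ratio of the orders of their Selmer groups in
local terms, and modulo squares the ratio is the product. These two counts are
made in \S\ref{count} and applied to $\phi$ in \S\ref{endo}. In \S\ref{local} we
show that the local terms are squares.

\subsection*{Notation}
We write $u$, $v$, $w$ for places of $k$, $K$, $L$ respectively. If $X$ is a
finite abelian group, $\ell(X):=\ord_p|X|$. The \emph{index} of a homomorphism
$f$ with finite kernel and cokernel is $\ind(f):=\ell(\coker f)-\ell(\ker f)$.
By the snake lemma it is additive in compositions and in short exact sequences.
If an involution acts on an abelian group $X$, then $X^+$ and $X^-$ denote its
eigenspaces on $X\otimes\Z_{(p)}$. Since $p$ is odd, $X\mapsto X^\pm$ is exact.

\section{Counting a Selmer group}
\label{count}

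Let $B$ be an abelian variety over $k$, identified with its dual by a symmetric
isomorphism defined over $k$ (for example, a principal polarization). The Weil
pairing $\pair{\;}{\;}$ on $T_p(B)$ is then perfect and alternating, and the
dual $\psi^\vee$ of an endomorphism $\psi$ is its adjoint. We use the following
standard results.

\begin{enumerate}
\item[(C)]
If $S=\Sel_{p^\infty}(B/k)$ and $S_\dv$ is its maximal divisible subgroup, then
$S/S_\dv$ is finite of square order (\cite{Ca1}; \cite{T} \S3; \cite{F}
Theorems 1 and 2). For Theorem \ref{thmb} only Cassels' case, that of elliptic
curves, is needed.

\item[(T)]
Let $\psi\in\End_k(B)$ be an isogeny of odd degree. For every $u$, the Kummer
images of $B(k_u)/\psi B(k_u)$ in $H^1(k_u,B[\psi])$ and of
$B(k_u)/\psi^\vee B(k_u)$ in $H^1(k_u,B[\psi^\vee])$ are exact annihilators of
each other under cup product and the Weil pairing of $\psi$. For almost all $u$
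they are the unramified subgroups. (This is Tate's local duality; see \cite{Mi}
Chapter I, \S3.)

\item[(GW)]
Let $W$ be a finite $\Gal(\bar k/k)$-module of odd order, with Cartier dual
$W^*$. For each place $u$ let $\cL_u\subset H^1(k_u,W)$ be a subgroup, equal to
the unramified subgroup for almost all $u$. Let $H^1_\cL(k,W)$ be the group of
global classes that lie in $\cL_u$ for every $u$, and define
$H^1_{\cL^\perp}(k,W^*)$ likewise using the annihilators $\cL_u^\perp$. Then
(\cite{NSW} Theorem 8.7.9)
$$
\frac{|H^1_\cL(k,W)|}{|H^1_{\cL^\perp}(k,W^*)|}
=\frac{|H^0(k,W)|}{|H^0(k,W^*)|}\prod_u\frac{|\cL_u|}{|H^0(k_u,W)|}.
$$
\end{enumerate}

\begin{defn}
Fix a self-adjoint involution $\tau\in\End_k(B)$. An isogeny $\phi\in\End_k(B)$
is \emph{admissible} if its degree is a power of $p$, $\phi^\vee=-\phi$, and
$\phi\tau=-\tau\phi$. Its \emph{local index} at a place $u$ is
$$
z_u(\phi):=\ind\bigl(\phi:B(k_u)^+\to B(k_u)^-\bigr).
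$$
\end{defn}

\begin{lem}
\label{halves}
Let $\psi$ be admissible and $W:=B[\psi]$. Then $W^+$ and $W^-$ are Cartier
dual. The Kummer image in $H^1(k_u,W)$ is the direct sum of subgroups
$$
\cL_u^\pm\subset H^1(k_u,W^\pm),\qquad
\cL_u^\pm\cong B(k_u)^\mp/\psi B(k_u)^\pm,
$$
and these are exact annihilators of each other.
\end{lem}

\begin{proof}
We have $B[\psi^\vee]=W=\psi^{-1}T_p(B)/T_p(B)$, and up to sign the Weil pairing
of $\psi$ is the perfect pairing
$(x,y)\mapsto\pair{\psi x}{y}\in\Qp/\Zp(1)$ on $W$. Since
$\pair{\psi\tau x}{\tau y}=-\pair{\psi x}{y}$, both $W^+$ and $W^-$ are
isotropic, so they are dual to each other. The Kummer map anticommutes with
$\tau$ because $\psi$ does, and this gives the decomposition. The last assertion
now follows from (T).
\end{proof}

\begin{thm}
\label{global}
If $\phi$ is admissible, then almost all $z_u(\phi)$ are even, and
$$
\ord_p\det\bigl(\phi\mid\Scp(B/k)\bigr)\equiv\sum_uz_u(\phi)\pmod2,
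$$
where $u$ runs through all places of $k$.
\end{thm}

\begin{proof}
Let $S:=\Sel_{p^\infty}(B/k)$, and choose $j$ such that $p^{2j}$ kills
$S/S_\dv$. The isogeny $\psi:=p^{2j}\phi$ is admissible, and replacing $\phi$ by
$\psi$ changes every term of the congruence by an even integer. Put
$W:=B[\psi]$. We compute
$$
s:=\ell(\Sel_\psi(B/k))-\ell(H^0(k,W))
$$
modulo $2$ in two ways.

Both $\Sel_\psi(B/k)$ and $S$ are defined by vanishing in every $H^1(k_u,B)$.
So the cohomology of
$0\to W\to B[p^\infty]\xrightarrow{\psi}B[p^\infty]\to0$ gives an exact sequence
$$
0\to B(k)[p^\infty]/\psi B(k)[p^\infty]\to\Sel_\psi(B/k)\to S[\psi]\to0.
$$
As $B(k)[p^\infty]$ is finite, the first term has the same order as $H^0(k,W)$.
Thus $s=\ell(S[\psi])$. Now $\psi$ is surjective on $S_\dv$ and zero on
$S/S_\dv$, so by (C)
$$
s=\ell(S_\dv[\psi])+\ell(S/S_\dv)
\equiv\ord_p\det\bigl(\psi\mid\Scp(B/k)\bigr)\pmod2.
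$$

By Lemma \ref{halves}, $\Sel_\psi(B/k)$ is the direct sum of
$H^1_{\cL^+}(k,W^+)$ and $H^1_{\cL^-}(k,W^-)$. Hence $s=s^++s^-$, where
$s^\pm:=\ell(H^1_{\cL^\pm}(k,W^\pm))-\ell(H^0(k,W^\pm))$. By the same lemma and
(GW),
$$
s\equiv s^+-s^-=\sum_u\bigl(\ell(\cL_u^+)-\ell(H^0(k_u,W^+))\bigr)
=\sum_uz_u(\psi)\pmod2,
$$
and almost all terms of this sum vanish.
\end{proof}

\section{An endomorphism of the restriction of scalars}
\label{endo}

Fix a cyclic extension $L/K$ of degree $p^n$, dihedral over $k$, and a generator
$\sigma$ of $G:=\Gal(L/K)$. Lift $c$ to an involution of $L$, and put
$$
t:=\sigma-\sigma^{-1},\qquad N:=\sum_{g\in G}g,
$$
so that $ct=-tc$ and $cN=Nc$. For any $G$-module $V$ define an endomorphism of
$V\oplus V^G$ by
\begin{equation}
\label{phi}
\phi(x,y):=(tx+y,\,-Nx).
\end{equation}
If $V$ is a $\Gal(L/k)$-module, define also $\tau(x,y):=(cx,-cy)$. Then
$\phi\tau=-\tau\phi$.

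\begin{lem}
\label{det}
Let $V$ be a finite-dimensional representation of $G$ over a field of
characteristic zero, in which every character of order $p^i$ has multiplicity
$m_i$. The determinant of $\phi$ on $V\oplus V^G$ is
$\prod_{i=1}^np^{m_0+m_i}$. In particular it is $p^{4n}$ if $V$ is twice the
regular representation.
\end{lem}

\begin{proof}
Write $V=V^G\oplus tV$. On $V^G\oplus V^G$ the map is
$(x,y)\mapsto(y,-p^nx)$, with determinant $p^{nm_0}$. On $tV$ it is $t$. For
$i\ge1$ the product of $\zeta-\zeta^{-1}=\zeta^{-1}(\zeta^2-1)$ over the
primitive $p^i$-th roots of unity $\zeta$ is $p$, so $t$ has determinant
$p^{m_1+\dots+m_n}$ on $tV$.
\end{proof}

Let $P:=\Res^L_kE$ and $Q:=\Res^K_kE$ be the restrictions of scalars. The group
$\Gal(L/k)$ acts on $P$ by $k$-automorphisms, and $Q=P^G$. Thus $\phi$ and
$\tau$ are $k$-endomorphisms of
$$
B:=P\times Q.
$$
Concretely, $B(\bar k)=\Lambda\otimes E(\bar k)$, where $\Lambda=V\oplus V^G$
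and $V\cong\Z[G]^2$ is the permutation module on the $k$-embeddings of $L$ in
$\bar k$. Over $\bar k$ the variety $B$ is a product of copies of $E$ permuted
by $\Gal(\bar k/k)$, so the product polarization is principal and defined over
$k$.

The characters $\chi$ of $G$ of order $p^i$ are conjugate over $\Qp$, so they
have the same multiplicity $d_\chi$. Call it $d_i$; then $d_0=r$.

\begin{prop}
\label{formula}
The endomorphism $\phi$ of $B$ is admissible, and
$$
\sum_{i=1}^n(d_0+d_i)\equiv\sum_uz_u(\phi)\pmod2.
$$
\end{prop}

\begin{proof}
By Lemma \ref{det}, $\phi$ has determinant $p^{4n}$ on $\Lambda$, so it is an
isogeny of $p$-power degree. The group $\Gal(L/k)$ permutes the factors of $P$,
so the adjoint of each element is its inverse. Hence $\tau^\vee=\tau$ and
$t^\vee=-t$. The inclusion $Q\to P$ is a diagonal map, and its adjoint is the
sum $N:P\to Q$. Therefore $\phi^\vee=-\phi$.

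By Shapiro's lemma,
$\Sel_{p^\infty}(B/k)=\Sel_{p^\infty}(E/L)\oplus\Sel_{p^\infty}(E/K)$, and the
maps $Q\to P$ and $N:P\to Q$ induce restriction and corestriction. So the linear
dual of $\Scp(B/k)$ is $V\oplus V^G$, where now $V$ is the linear dual of
$\Scp(E/L)$, and $\phi$ acts on it by \eqref{phi}. Apply Lemma \ref{det} and
Theorem \ref{global}.
\end{proof}

\section{Computing the local indices}
\label{local}

We continue with the notation of \S\ref{endo}, and write $z_u:=z_u(\phi)$.

\begin{lem}
\label{arch}
If $u$ is archimedean, then $z_u$ is even.
\end{lem}

\begin{proof}
The map $\phi$ is surjective on the identity component of $B(k_u)$, whose index
is a power of $2$. So $z_u=-\ell(H^0(k_u,B[\phi]^+))$. We have
$B[\phi]^\pm=C^\pm\otimes T_p(E)$, where $C:=\phi^{-1}\Lambda/\Lambda$ has order
$p^{4n}$. By Lemma \ref{halves}, $|C^+|=|C^-|=p^{2n}$. If $u$ is complex, this
gives $z_u=-4n$. If $u$ is real, complex conjugation has eigenvalues $1$ and
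$-1$ on $T_p(E)$. Its invariants in $C^+\otimes T_p(E)$ therefore have order
$|C^+|$, and $z_u=-2n$.
\end{proof}

\begin{lem}
\label{ram}
Suppose $v$ is a prime of $K$ with $v=v^c$. Then $c$ fixes exactly one prime $w$
of $L$ above $v$, and $L_w/K_v$ is totally ramified (possibly trivial).
\end{lem}

\begin{proof}
The number of primes above $v$ is odd, so $c$ fixes one of them, say $w$. Let
$G_w\subset G$ be its stabilizer. The primes above $v$ correspond to the
elements of $G/G_w$, on which $c$ acts by inversion, so no other is fixed. The
inertia subgroup of $\Gal(L_w/k_u)=G_w\rtimes\langle c\rangle$ has cyclic
quotient, so it contains the commutator subgroup, which is $G_w$.
\end{proof}

From now on $u$ is finite. Put $L_u:=L\otimes_kk_u$ and $K_u:=K\otimes_kk_u$.
Write $O_J$ for the ring of integers of a local field $J$, and let
$$
\cO:=\bigoplus_{w\mid u}O_{L_w}\oplus\bigoplus_{v\mid u}O_{K_v}
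\ \subset\ L_u\oplus K_u.
$$
This lattice is stable under $\phi$ and $\tau$. We first compute the local index
with $\cO$ in place of $B(k_u)$. (For related global results on rings of
integers, which go back to Fr\"ohlich, see \cite{Cap}.)

\begin{lem}
\label{lattice}
The index of $\phi:\cO^+\to\cO^-$ is even.
\end{lem}

\begin{proof}
By the normal basis theorem $L_u\cong k_u[G]^2$, so the $k_u$-linear map $\phi$
on $L_u\oplus K_u$ has determinant $p^{4n}$. If $u\nmid p$, then $\phi$ is
bijective on $\cO$ and the index is zero.

Suppose $u\mid p$, and let $z^\pm$ be the index of $\phi:\cO^\pm\to\cO^\mp$. Then
$z^++z^-=4n[k_u:\Qp]$, so it is enough to prove that $z^+=z^-$. Write
$K_u=k_u[\theta]$, where $c\theta=-\theta$ and $\theta^2$ is a unit or a
uniformizer of $k_u$. Multiplication by $\theta$ commutes with $\phi$ and
anticommutes with $\tau$. Taking indices in the identity $\theta\phi=\phi\theta$
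on $\cO^+$ gives
$$
z^++\ell\bigl((\cO/\theta\cO)^+\bigr)=z^-+\ell\bigl((\cO/\theta\cO)^-\bigr).
$$
It remains to see that the two eigenspaces of $\cO/\theta\cO$ have the same
order. If $\theta$ is a unit they are zero.

Otherwise $u$ ramifies in $K$. Let $v$ be the prime above $u$, let $\kappa$ be
its residue field, and let $w$ be as in Lemma \ref{ram}. The other primes of $L$
above $v$ are exchanged in pairs by $c$, so they contribute equally to both
eigenspaces. The extension $L_w/k_u$ is totally ramified of degree $2e$ with $e$
odd. Since $p\ne2$, there is a uniformizer $\pi$ of $L_w$ with $c\pi=-\pi$. Then
$O_{L_w}/\theta O_{L_w}$ has the $\kappa$-basis $1,\pi,\dots,\pi^{e-1}$, on
which $\tau$ acts with signs $+,-,\dots,+$. The last summand is
$O_{K_v}/\theta O_{K_v}=\kappa$, on which $\tau=-c$ acts by $-1$. So the two
signs occur equally often.
\end{proof}

\begin{prop}
\label{even}
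Let $v$ be a prime of $K$ above $u$. If $v\ne v^c$, or $v$ is unramified in
$L/K$, or $E$ has good reduction at $v$, then $z_u$ is even.
\end{prop}

\begin{proof}
Let $\exp$ be the exponential map of $E$ over $k_u$ attached to a nonzero
$k$-rational invariant differential. If $a\in k_u^\times$ is small enough, then
for each completion $J$ of $K$ or $L$ above $u$ the map $x\mapsto\exp(ax)$
embeds $O_J$ in $E(J)$ with finite index (\cite{S} Theorem IV.6.4). Put
$$
\mu(J):=\ell\bigl(E(J)/\exp(aO_J)\bigr).
$$
These embeddings are compatible with Galois actions and inclusions of fields. So
they give an embedding $\cO\hookrightarrow B(k_u)=E(L_u)\oplus E(K_u)$ that
commutes with $\phi$ and $\tau$. If $X$ is its cokernel, then the index of
$\phi:X^+\to X^-$ is $\ell(X^-)-\ell(X^+)\equiv\ell(X)\pmod 2$. Lemma
\ref{lattice} now gives
$$
z_u\equiv\sum_{w\mid u}\mu(L_w)+\sum_{v'\mid u}\mu(K_{v'})\pmod2.
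$$
Within each sum all terms are equal, because $L/k$ and $K/k$ are Galois.

If $v\ne v^c$, each sum has an even number of terms and we are done. If $v=v^c$,
each has an odd number of terms, so $z_u\equiv\mu(L_w)-\mu(K_v)$. Moreover
$L_w/K_v$ is totally ramified, of odd degree $e$ say, by Lemma \ref{ram}. If $v$
is unramified in $L/K$, then $L_w=K_v$ and we are done again.

Finally, suppose $v=v^c$ and $E$ has good reduction at $v$. Let $\hat E$ be the
formal group of a smooth Weierstrass model over $O_{K_v}$, and let $\kappa$ be
the common residue field of $K_v$ and $L_w$. The differential of this model is a
$K_v^\times$-multiple of the one chosen above. So, $a$ being small, there is a
single $b\in K_v^\times$ with $\exp(aO_J)=\hat E(bO_J)$ for both $J=K_v$ and
$J=L_w$. For both fields,
$$
[E(J):\hat E(bO_J)]=|E(\kappa)|\cdot|O_J/bO_J|\,/\,|\kappa|.
$$
Hence $\mu(L_w)-\mu(K_v)=(e-1)\,\ell(O_{K_v}/bO_{K_v})$, which is even.
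\end{proof}

\section{The main theorem}
\label{main}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $\chi$ have order $p^n>1$, and let $L\subset F$ be the field it cuts out.
Every subgroup of $\Gal(F/K)$ is stable under inversion, so $L$ is dihedral over
$k$. By hypothesis, each prime of $K$ satisfies one of the three conditions of
Proposition \ref{even}. Together with Lemma \ref{arch}, this shows that every
$z_u$ is even. By Proposition \ref{formula},
$$
\sum_{i=1}^n(d_0+d_i)\equiv0\pmod2.
$$
The same argument for the subextension of degree $p^{n-1}$ gives this congruence
with $n-1$ in place of $n$. Subtracting, we get
$d_\chi=d_n\equiv d_0=r\pmod 2$.

If $r$ is odd, then every $d_\chi$ is positive, so every irreducible
$\Qp$-representation of $\Gal(F/K)$ occurs in $\Scp(E/F)$. As $\Gal(F/K)$ is
abelian, $\Qp[\Gal(F/K)]$ is the sum of these representations, each taken once.
It therefore embeds in $\Scp(E/F)$.
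\end{proof}

\appendix

\section{Norm indices}
\label{app}

Here we derive Theorem \ref{thma} by applying Theorem \ref{global} to an abelian
subvariety of $B$. Keep the notation of \S\ref{endo}, with $n\ge1$ and
$[L:M]=p$. Note that $\delta_v=0$ for almost all $v$, because the norm map of an
unramified extension of local fields is surjective on an elliptic curve with
good reduction (\cite{M} Corollary 4.4). Put
$$
N':=\sum_{g\in\Gal(L/M)}g,\qquad \nu:=\sum_{|i|<p^{n-1}/2}\sigma^i,
\qquad P':=\nu P,\qquad A:=tP'.
$$
Then $\nu N'=N$, and $\nu$ is self-adjoint and commutes with $c$. (If $n=1$ then
$P'=P$.) As a $G$-module, $P(\bar k)\cong\Z[G]\otimes E(\bar k)^2$. So whenever
$X^{p^n}-1=fg$ with $f,g\in\Z[X]$ monic, the image of $f(\sigma)$ on $P$ is the
kernel of $g(\sigma)$. Since $t$ and $\sigma-1$ generate the same ideal of
$\Z[G]$, we find that $\ker\nu$ is connected and that
$$
P'=\{x\in P:N'x\in Q\},\qquad A=\ker N',\qquad \ker t=Q\subset P'.
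$$

\begin{lem}
\label{variant}
The endomorphism $\phi'(x,y):=(tx+y,-N'x)$ of $B':=P'\times Q$ is admissible for
$\tau$ and a suitable self-duality of $B'$, and its determinant on $\Scp(B'/k)$
is $p^{d_0+d_n}$.
\end{lem}

\begin{proof}
The surjection $\nu:P\to P'$ has connected kernel, so its dual embeds
$(P')^\vee$ in $P$. The image is $\nu^\vee P=P'$. The resulting isomorphism
$P'\cong(P')^\vee$ has Weil pairing
$$
\pair{\nu a}{y}'=\pair{a}{y}\qquad(a\in T_p(P),\ y\in T_p(P')).
$$
This pairing is alternating, so the isomorphism is symmetric, and it is
invariant under $\Gal(L/k)$. For $y\in T_p(Q)$ we have
$\pair{\nu a}{y}'=\pair{Na}{y}_Q=\pair{N'\nu a}{y}_Q$, where the subscript
denotes the pairing of $Q$. So $N':P'\to Q$ is adjoint to the inclusion, and
$\phi'$ is skew-adjoint. It clearly anticommutes with $\tau$.

The characters of $G$ that do not vanish on $\nu$ are the trivial one and the
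faithful ones, and on these $N'$ takes the values $p$ and $0$ respectively. The
calculation of Lemma \ref{det} now shows that $\phi'$ is an isogeny of $p$-power
degree with the stated determinant.
\end{proof}

The next proof uses the fact that $t$ exchanges the eigenspaces of $c$, much as
in the cohomological calculations of \cite{CN} and \cite{Cap}.

\begin{prop}
\label{norm}
If $u$ is finite then $z_u(\phi')\equiv\sum_{v\mid u}\delta_v\pmod 2$. If $u$ is
archimedean then $z_u(\phi')$ is even.
\end{prop}

\begin{proof}
Put $Y:=P'(k_u)$, $Z:=Q(k_u)=\oplus_{v\mid u}E(K_v)$ and $A_u:=A(k_u)$. Signs on
these groups refer to $c$. On the subgroup $Z\oplus Z$ of $B'(k_u)=Y\oplus Z$,
the map $\phi'$ is $(x,y)\mapsto(y,-px)$, and this contributes
$\ind(p\mid Z^+)$ to $z_u(\phi')$. The quotient $Y/Z$ contributes the index of
the composition
$$
(Y/Z)^+\xrightarrow{\ t\ }A_u^-\longrightarrow(Y/Z)^-.
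$$
The first map is injective, with cokernel $(A_u/tY)^-$. The second has kernel
$Z[p]^-$, and $N'$ identifies its cokernel with $(N'Y/pZ)^-$. Adding up,
$$
z_u(\phi')=\ind(p\mid Z)+\ell\bigl((A_u/tY)^-\bigr)-\ell\bigl((Z/N'Y)^-\bigr).
$$
The first term is even: it is $2[k_u:\Qp]$ if $u\mid p$, it is
$-2[k_u:\mathbf{R}]$ if $u$ is archimedean, and otherwise it is zero.

The sequence $0\to Q\to P'\xrightarrow{t}A\to0$ gives an isomorphism
$$
A_u/tY\cong\ker\bigl(H^1(k_u,Q)\to H^1(k_u,P')\bigr)
$$
that anticommutes with $c$. If $u$ is archimedean, this group and $Z/N'Y$ have
trivial $p$-part, and we are done. If $u$ is finite, Tate's local duality
(\cite{Mi} Corollary I.3.4) identifies $H^1(k_u,D)$ with the Pontryagin dual of
$D^\vee(k_u)$, functorially in the abelian variety $D$. So the kernel above is
$c$-equivariantly dual to $Z/N'Y$. Hence $\ell((A_u/tY)^-)=\ell((Z/N'Y)^+)$, and
$$
z_u(\phi')\equiv\ell(Z/N'Y)\pmod2.
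$$
Finally $N'Y=Z\cap N'P(k_u)$, so $\ell(Z/N'Y)=\sum_{v\mid u}\delta_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
Combine Theorem \ref{global} for $(B',\phi')$ with Lemma \ref{variant} and
Proposition \ref{norm}.
\end{proof}

\begin{rem}
Let $A_L$ be the kernel of $N':\Res^L_KE\to\Res^M_KE$, so that
$E\cap A_L=E[p]$. The invariant in Definition 4.5 of \cite{MR} is the dimension,
modulo $2$, of the image of
$$
E(K_v)\to H^1(K_v,E[p])\to H^1(K_v,A_L).
$$
Since $N'$ acts on $E$ as $p$, this composition is the restriction to $E(K_v)$
of the connecting map for $N'$. Its kernel is therefore
$E(K_v)\cap N'E(L\otimes_KK_v)$. So that invariant is our $\delta_v$ modulo $2$,
as was observed in Proposition 5.2 of \cite{MR}.
\end{rem}

\end{document}
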